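\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\lk{\mathrm{lk}}
\newcommand{\field}{{\bf k}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\F}{{\mathcal F}}

\title{Minimal Balanced Triangulations of Sphere Bundles over Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $d\geq 4$, we show that a non-simply connected balanced combinatorial $(d-1)$-manifold with fewer than $4d$ vertices is homeomorphic to an $\Sp^{d-2}$-bundle over $\Sp^1$. The bound $4d$ is sharp, and each of the two bundles has exactly one vertex-minimal balanced triangulation. We also construct balanced triangulations with $3d$ vertices, the minimum possible, of an $\Sp^{d-3}$-bundle over $\Sp^2$ for every even $d\geq 6$, and of $\Sp^k\times\Sp^{d-k-1}$ for $k=3,5$ and every odd $d\geq 2k+1$.
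\end{abstract}

\section{Introduction}

Which closed $(d-1)$-manifolds have a balanced triangulation with close to $3d$ vertices? No manifold other than a sphere can do with fewer \cite{Ga,KN}. Klee and Novik \cite{KN} attained this bound with a triangulation $BM_d$ of an $\Sp^{d-2}$-bundle over $\Sp^1$, which is orientable exactly when $d$ is odd. They triangulated the other bundle with $3d+2$ vertices. The complex $BM_d$ is the balanced counterpart of K\"uhnel's triangulation \cite{K}, whose uniqueness was proved in \cite{BD,CSS}.

Zheng \cite{Z} proved that $BM_d$ is the only balanced $3d$-vertex $\Q$-homology manifold with $\beta_1\neq0$ and $\beta_2=0$. The same paper rules out $3d+1$ vertices when $\beta_1\neq 0$ and $d\geq4$, so the two minima are $3d$ and $3d+2$. Juhnke-Kubitzke, Murai, Novik and Sawaske \cite{JMNS} later proved a lower bound theorem for balanced manifolds, whose equality case makes the hypothesis on $\beta_2$ unnecessary.

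Less is known about simply connected manifolds. Apart from spheres, the only $3d$-vertex examples that we know of are Gaifullin's $\mathbb{CP}^2$ \cite{Ga} and a $5$-manifold found by Zheng \cite{Z2}. Wang and Zheng \cite{WZ} gave a balanced triangulation of $\Sp^2\times\Sp^{d-3}$ with $4d$ vertices. Venturello \cite{V} found small examples in low dimensions by computer.

We extend the results of \cite{Z} in two directions. The first concerns non-simply connected balanced complexes with $d\geq4$, and makes no assumption on Betti numbers (Theorem \ref{thm: circle}).
\begin{itemize}
\item Every such combinatorial manifold with fewer than $4d$ vertices is homeomorphic to a sphere bundle over $\Sp^1$. For each $d$ this fails at $4d$ vertices.
\item The bundle that needs $3d+2$ vertices has a unique minimal balanced triangulation. The analogous statement without balancedness is false \cite{BD}.
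\item $BM_d$ is the only example with at most $3d+1$ vertices even among normal pseudomanifolds.
\end{itemize}
The second replaces the circle by a higher-dimensional sphere (Theorems \ref{thm: S2} and \ref{thm: odd}).
\begin{itemize}
\item For $d\geq6$, the minimum number of vertices is exactly $3d$ for $\Sp^2\times\Sp^{d-3}$ if $d\equiv2\pmod 4$, and for the twisted bundle over $\Sp^2$ if $d\equiv 0\pmod 4$. It is at most $3d+4$ for both bundles and all $d\geq6$.
\item If $k$ and $d-k-1$ are odd and one of them is at most $5$, then the minimum for $\Sp^k\times\Sp^{d-k-1}$ is exactly $3d$.
\end{itemize}

Section 2 fixes notation. Section 3 treats non-simply connected complexes, Section 4 bundles over $\Sp^2$, and Section 5 bundles over $\Sp^3$ and $\Sp^5$. The cases that remain open are listed in Remark \ref{rem: open}.

\section{Preliminaries}

We write $\lk_\Delta\sigma$ for a link, $\Delta\backslash v$ for the deletion of a vertex, $\Delta[U]$ for a restriction, and $f_0(\Delta)$ for the number of vertices. The simplex on a set $F$ is $\overline F$, and its boundary is $\partial F$. The complex $\{\emptyset\}$ is the $(-1)$-sphere. The \emph{void} complex has no faces, and a join with it is void. A $(d-1)$-dimensional complex is \emph{balanced} if its graph is properly colored with the colors $[d]=\{1,\dots,d\}$. Then $V_i$ is the set of vertices of color $i$, and $\Delta_S$ is the restriction to the colors in $S$.

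Homology is reduced, with coefficients in an arbitrary field $\field$ unless stated otherwise, and $\beta_i=\dim\tilde H_i$. In a \emph{homology $(d-1)$-manifold}, the link of every nonempty face $\sigma$ has the homology of $\Sp^{d-1-|\sigma|}$. When we allow a boundary, the nonempty boundary faces have acyclic links instead. Deleting a vertex from a homology sphere leaves an acyclic complex. \emph{Without further qualification, balls, spheres and manifolds are combinatorial (PL).}

A \emph{normal pseudomanifold} is a pure complex in which every ridge lies in exactly two facets, and every face of codimension at least two, including $\emptyset$, has a connected link. Connected homology manifolds are examples. A normal pseudomanifold and its links are strongly connected, that is, their facet-ridge graphs are connected.

Let $\Delta$ be a balanced normal pseudomanifold with $d\geq3$. A face with no vertex of color $i$ lies in the links of at least two vertices of $V_i$. So if $|V_i|=2$, then $\Delta$ is the suspension of a vertex link and is simply connected. This gives the lower bound $3d$ quoted above. Also, the graph $\Delta_{\{1,2\}}$ is connected, and its fundamental group maps onto $\pi_1(\Delta)$ (cf.\ \cite{Kl}). Indeed, when the other colors are deleted one at a time, each deleted vertex has a connected link, so paths can be pushed off it.

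For pure complexes $A,B$ of the same dimension, $A+B$ is generated by the facets that lie in exactly one of them. This is addition of mod 2 chains, and joins distribute over it. We need two standard facts of PL topology \cite{RS}.

\begin{lemma}\label{lem: glue}
\begin{enumerate}
\item Let $U,U'$ be $n$-balls such that $U\cap U'$ is $\{\emptyset\}$ or an $(n-1)$-manifold, possibly with boundary, contained in $\partial U\cap\partial U'$. Then $U\cup U'$ is an $n$-manifold, possibly with boundary, homotopy equivalent to the suspension of $U\cap U'$. It is a ball if $U\cap U'$ is an $(n-1)$-ball, and a sphere if $U\cap U'$ is an $(n-1)$-sphere.
\item If two $n$-spheres $A,B$ meet in an $n$-ball, then $A+B$ is an $n$-sphere.
\end{enumerate}
\end{lemma}

The containment in part 1 is automatic when $U,U'$ lie in a common $n$-sphere, or are cones that meet only in their bases. One of these will hold in each application.

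If $F,G$ are disjoint and each has one vertex of every color, then $\Diamond(F,G)$ is the boundary of the cross-polytope with antipodal facets $F$ and $G$. A color set of size three is identified with $\Z_3$, and $s_x$ is the $0$-sphere $\Z_3-\{x\}$. Juxtaposition denotes the join of complexes placed on consecutive colors. Thus $s_x^m$ is the boundary of an $m$-dimensional cross-polytope, and
\[s_0+s_1+s_2=0,\qquad BM_d=s_0^d+s_1^d+s_2^d.\]
Sums of this kind also appear in the theory of ternary unitrades \cite{KP}.

\section{The Non-simply Connected Case}

This section leads up to Theorem \ref{thm: circle}. Throughout it, $d\geq4$, and $x,y,z$ denote the three elements of $\Z_3$ in some order. We first show that two color sets of size three already force the shape of $BM_d$.

\begin{lemma}\label{lem: normal form}
Let $\Delta$ be a balanced normal pseudomanifold that is not simply connected, and let $|V_1|=\dots=|V_m|=3$ with $m\geq2$. Then these color sets can be labeled so that
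\[\Delta=s_0^mT_0+s_1^mT_1+s_2^mT_2.\]
Here each $T_x$ is the link of a face with color set $[m]$, any two of the $T_x$ share a facet, and no vertex lies in all three.
\end{lemma}

\begin{proof}
Let $G=\Delta_{\{1,2\}}\subseteq K_{3,3}$. Call a connected subgraph \emph{null} if its cycles are null-homotopic in $\Delta$. Then $G$ is not null. By van Kampen's theorem, two null graphs with nonempty connected intersection have a null union.

For a nonempty face $\rho$ of $\Delta_{\{3,\dots,d\}}$, the graph $G_\rho=(\lk_\Delta\rho)_{\{1,2\}}$ lies in a cone, so it is null. For a facet $\tau$ of $\Delta_{\{3,\dots,d\}}$, the graph $G_\tau$ is a square or a hexagon, and these cycles cover $G$.

Suppose that $G_\tau$ is a hexagon. Since $G\neq G_\tau$, strong connectivity gives adjacent facets $\tau_1,\tau_2$ with $G_\tau=G_{\tau_1}\neq G_{\tau_2}$. As $d\geq4$, the face $\rho=\tau_1\cap\tau_2$ is nonempty, and $G_\rho$ contains $G_\tau$ together with a long diagonal. So $G_\tau$ is a sum of two null squares. In particular, the null squares cover $G$.

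A square omits one vertex of each color. If two null squares omit the same vertex $v$, their union $G\backslash v=K_{2,3}$ is null. Adding the null squares through $v$ one at a time then shows that $G$ is null, a contradiction. So any two null squares omit different vertices of both colors, and they meet in an edge. Two such squares have a null union, so there are exactly three null squares. Label the vertices so that they are $s_0^2,s_1^2,s_2^2$.

Each $G_\tau$ is one of these squares or a sum of two. Hence $\Delta=\sum_x s_x^2T_x$. The edges $(y,z)$ and $(z,y)$ lie only in the square $s_x^2$, so $T_x$ is the link of each of them. Suppose that a vertex $v$ lies in all three $T_x$. Then $G_v$ contains all six edges of this form. It also contains some edge $(x,x)$, as every $G_\tau$ does. So it contains a fourth null square $s_zs_y$, which is impossible.

The link of $z\in V_1$ is $s_xT_x+s_yT_y$. It is strongly connected, so $T_x$ and $T_y$ share a facet $F_z$. This settles $m=2$. The facets $F_0,F_1,F_2$ are pairwise disjoint. For $3\leq i\leq m$, give the label $z$ to the vertex of $F_z$ of color $i$. This vertex is not in $T_z$, so $T_z$ is the join of $s_z^{m-2}$ with one of its links.
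\end{proof}

Next suppose only that $V_1=\Z_3$, and put
\[L_x=\lk_\Delta x,\qquad D_z=L_x\cap L_y,\qquad \Theta=L_0\cap L_1\cap L_2.\]
Then $L_z=D_x\cup D_y$ and $\Theta=D_x\cap D_y$. The following computations are essentially those of Zheng \cite{Z,Z2}.

\begin{lemma}\label{lem: three}
Let $\Delta$ be a connected balanced homology manifold with $V_1=\Z_3$.
\begin{enumerate}
\item $\beta_i(\Delta)=\beta_{i-1}(D_z)$ for $1\leq i\leq d-3$. The group $\pi_1(\Delta)$ is a quotient of the free group of rank $\beta_1(\Delta)$, and it is that free group if $\Delta$ is a manifold.
\item $D_z$ is a homology $(d-2)$-manifold with boundary $\Theta$, and $\Theta$ is a closed homology $(d-3)$-manifold.
\item The map $\tilde H_j(\Theta)\to\tilde H_j(D_x)\oplus\tilde H_j(D_y)$ is an isomorphism for $0\leq j\leq d-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\Delta\backslash z=x*L_x\cup y*L_y$ is homotopy equivalent to the suspension of $D_z$. Attaching the cone over the homology $(d-2)$-sphere $L_z$ gives part 1. Part 3 is the Mayer--Vietoris sequence of $L_z=D_x\cup D_y$.

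A face of $D_z$ outside $\Theta$ has the same link in $D_z$ as in $L_x$. If $\emptyset\neq\sigma\in\Theta$, then $(\lk_\Delta\sigma)\backslash z$ is acyclic and homotopy equivalent to the suspension of $\lk_{D_z}\sigma$. So $\lk_{D_z}\sigma$ is acyclic for each $z$. The Mayer--Vietoris sequence of $\lk_{L_z}\sigma$ now shows that $\lk_\Theta\sigma$ has the homology of $\Sp^{d-3-|\sigma|}$.
\end{proof}

\begin{lemma}\label{lem: small}
Let $N$ be a connected closed homology $(n-2)$-manifold, $n\geq3$, properly colored with $n$ colors. Then $N$ is a sphere in each of the following cases:
\begin{enumerate}
\item all colors but one occur at most once;
\item all colors occur at most twice, and some color occurs at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
In case 1, let $F$ be the set of vertices not of the exceptional color. Since $|F|\leq n-1$, every other vertex has link $\partial F$. So $N$ is the boundary of a simplex or the suspension of $\partial F$.

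In case 2, set aside a color that occurs at most once. The restriction $R$ of $N$ to the other colors lies in an $(n-2)$-dimensional cross-polytope boundary $\Diamond$. If the color set aside does not occur, then $N=\Diamond$. Otherwise $R=N\backslash v$ for a vertex $v$.

Call a non-void subcomplex of a cross-polytope boundary \emph{good} if the link of each face, including $\emptyset$, is acyclic or equals its link in the cross-polytope (cf.\ the lopsided sets of \cite{La}). The nonempty faces of $R$ satisfy this condition. The faces of $\Diamond$ outside $R-\lk_Nv$ form a subcomplex $R'$ with $R\cup R'=\Diamond$ and $R\cap R'=\lk_Nv$. Both $R$ and $R'$ are proper subcomplexes, so $R$ is acyclic by Mayer--Vietoris. Thus $R$ is good.

It remains to show that a good complex $R$ is a full-dimensional ball or sphere. It is pure of full dimension, because $\{\emptyset\}$ is not acyclic. So $R=u*R_u\cup u'*R_{u'}$ for antipodal vertices $u,u'$, where $R_u$ and $R_{u'}$ are good or void. Suppose that neither is void. For $\sigma\in R_u\cap R_{u'}$, the complex $\lk_R\sigma$ is homotopy equivalent to the suspension of $\lk_{R_u\cap R_{u'}}\sigma$. Hence $R_u\cap R_{u'}$ is good as well. Induction on the dimension and Lemma \ref{lem: glue} finish the proof.
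\end{proof}

\begin{lemma}\label{lem: Theta}
Let $\Delta$ be as in Lemma \ref{lem: three}, not simply connected, with $f_0(\Delta)<4d$. Then $\beta_1(\Delta)=1$, and $\tilde H_j(\Theta)=0$ for $1\leq j\leq d-4$. If $\Delta$ is a manifold, then some $(d-2)$-sphere in $\Delta$ is not a mod $2$ boundary.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: three}, $\beta_1(\Delta)\geq1$ and $\Theta$ has $2\beta_1(\Delta)+1$ components. Each has at least $d-1$ vertices, while $f_0(\Theta)\leq4(d-1)$. So $\beta_1(\Delta)=1$, each $D_z$ has two components, and $\Theta$ has three components $N_0,N_1,N_2$.

\smallskip\noindent\emph{Case 1: a second color set, say $V_2$, has size three.}
Apply Lemma \ref{lem: normal form} with $m=2$, so that $L_x=s_yT_y+s_zT_z$. The star of $z\in V_2$ in $D_z$ is the cone $z*(T_x\cap T_y)$. All other facets of $D_z$ lie in $s_zT_z$, which is disjoint from this cone. So the cone is an acyclic component of $D_z$. By Lefschetz duality its boundary is a homology sphere. The three cones are disjoint, so their boundaries are $N_0,N_1,N_2$.

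If $\Delta$ is a manifold, then $s_0T_0\subseteq\Delta_{\{2,\dots,d\}}$ is a sphere. Suppose that it bounds a chain $\sum_{x\in V_1}x*c_x$. Each $c_x$ is then a cycle in $L_x$, hence $0$ or $L_x$, and $s_0T_0=\sum c_x$. As $L_0+L_1+L_2=0$, the sphere $s_0T_0$ equals some $L_x$. But $L_x$ has three vertices of color 2, a contradiction.

\smallskip\noindent\emph{Case 2: all other color sets have size four.}
If $d=4$, the $N_i$ are cycles. Let $d\geq5$. A component that misses one of the colors $2,\dots,d$ is balanced, so it has at least two vertices of each remaining color. If two components each missed a color, the third would use at most two colors, which is too few. If exactly one misses a color, then all three are spheres by Lemma \ref{lem: small}. If none does, the same lemma applies, with one exception: one component, say $N_0$, has two vertices of each color, while $N_1=\partial F_1$ and $N_2=\partial F_2$ are boundaries of simplices.

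Consider this exception. The two components of $D_z$ both have nonempty boundary, so they split $\{N_0,N_1,N_2\}$ into a singleton and a pair. The three splittings are distinct, since $D_x\cup D_y$ is connected. Label $V_1$ so that $N_z$ is the singleton for $D_z$. Let $R_z$ be the component of $D_z$ that contains $N_0$, and let $U=V(N_0)$.

Every vertex outside $V_1$ lies in $\Theta$. Hence $V(R_0)=U$ and $V(R_1)=U\cup F_2$. The set $F_2$ is not a face of $R_1$, because all its ridges are on the boundary and $R_1$ is strongly connected. So $R_1[U]$ is a deformation retract of $R_1$ minus the boundary component $N_2$. Therefore $R_1[U]\subseteq R_1$ induces an isomorphism in homology. The same holds for $R_2$.

Fix $1\leq j\leq d-4$. Put $H=\tilde H_j(N_0)=\tilde H_j(\Theta)$, and let $K_z$ be the kernel of $H\to\tilde H_j(R_z)$. By Lemma \ref{lem: three}(3), $H=K_x\oplus K_y$ whenever $x\neq y$. Let $\Diamond$ be the $(d-2)$-dimensional cross-polytope boundary on $U$. Its faces outside $R_0-N_0$ form a subcomplex $R'$ with $R_0\cup R'=\Diamond$ and $R_0\cap R'=N_0$. Since $R'$ contains $R_1[U]$ and $R_2[U]$, the group $H=K_1+K_2$ maps to zero in $\tilde H_j(R')$. As $\tilde H_{j+1}(\Diamond)=0$, Mayer--Vietoris gives $K_0=0$. Then $K_1=K_2=H$, and so $H=0$.

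Finally, throughout Case 2 some component $N$ of $\Theta$ is a sphere. It cannot bound mod 2 in both $D_0$ and $D_1$. Otherwise the two chains would add up to $L_2$, forcing $\Theta=N$. Say that $N$ does not bound in $D_z$, and suppose that the sphere $s_zN$ bounds $\sum_{u\in V_1}u*c_u$. Then $\partial c_z=0$, $\partial c_x=\partial c_y=N$ and $c_x+c_y+c_z=0$. Adding the cycle $\Delta$ if necessary, we may assume that $c_z=0$. Then $c_x=c_y$ is a chain in $D_z$ with boundary $N$, a contradiction.
\end{proof}

These lemmas combine to give our first main result.

\begin{theorem}\label{thm: circle}
Let $d\geq4$, and let $\Delta$ be a balanced $(d-1)$-dimensional normal pseudomanifold that is not simply connected.
\begin{enumerate}
\item If $f_0(\Delta)\leq3d+1$, then $\Delta$ is isomorphic to $BM_d$.
\item Up to isomorphism, exactly one homology manifold $\Delta$ with $f_0(\Delta)=3d+2$ is not a subdivision of $BM_d$. Hence each $\Sp^{d-2}$-bundle over $\Sp^1$ has a unique vertex-minimal balanced triangulation.
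\item Let $f_0(\Delta)<4d$. If $\Delta$ is a homology manifold over $\field$, then $\beta_1(\Delta)=1$ and $\beta_i(\Delta)=0$ for $2\leq i\leq d-3$. If $\Delta$ is a combinatorial manifold, then it is homeomorphic to an $\Sp^{d-2}$-bundle over $\Sp^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every color set has size at least three. Let $m$ of them have size exactly three. If $f_0(\Delta)\leq3d+2$, then $m\geq d-2\geq2$, and Lemma \ref{lem: normal form} applies. We cannot have $m=d-1$, because three $0$-spheres that meet pairwise and have no common vertex cover only three vertices. If $m=d$, then $\Delta=BM_d$. This proves part 1.

In part 2 we have $m=d-2$, and the $T_x$ are cycles that together cover eight vertices. The link of the face $(z,\dots,z)$ with colors $[m-1]$ is the homology sphere $s_xT_x+s_yT_y$. Deleting its vertex $z$ leaves $y*T_x\cup x*T_y$, so $T_x\cap T_y$ is acyclic. Thus the pairwise intersections are three disjoint paths of positive length.

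It follows that $T_0\cup T_1\cup T_2$ arises from a circular ladder or a M\"obius ladder with three rungs by inserting two vertices, and that the $T_x$ come from the three squares of the ladder. The resulting graph is bipartite. The M\"obius ladder is $K_{3,3}$, so in that case both new vertices lie on one edge, and $\Delta$ is a subdivision of $BM_d$. In the circular ladder, each of the two triangles receives one new vertex, and both must lie on the same square. This determines $\Delta$. This last complex does occur, since both bundles have balanced $(3d+2)$-vertex triangulations \cite[Section 6]{KN}.

In part 3 we have $m\geq1$, and the Betti numbers are given by Lemmas \ref{lem: three} and \ref{lem: Theta}. If $\Delta$ is a manifold, these lemmas also give $\pi_1(\Delta)=\Z$ and a non-separating $(d-2)$-sphere in $\Delta$. By Brown \cite{Br}, a codimension-one combinatorial submanifold is topologically locally flat, and it is bicollared if it is two-sided. Our sphere is two-sided because it is simply connected.

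Cut along this sphere and cap off with two balls. This writes $\Delta$ as the connected sum of an $\Sp^{d-2}$-bundle over $\Sp^1$ and a closed topological manifold $X$. Then $X$ is simply connected, and $\beta_i(X)=0$ for $i\leq d-3$ over every field. By Poincar\'e duality $X$ is a homotopy sphere. By the topological Poincar\'e conjecture, which is a theorem in all dimensions, $X$ is homeomorphic to $\Sp^{d-1}$.
\end{proof}

\begin{remark}
The bound $4d$ is sharp for every $d\geq4$. Let $\{F,F'\}$ and $\{G,G'\}$ be different pairs of antipodal facets of one cross-polytope. Let $P,Q$ be disjoint sets of new vertices, each with one vertex of every color. Then
\[\Diamond(F,F')+\Diamond(F,P)+\Diamond(P,F')+\Diamond(G,Q)+\Diamond(Q,G')\]
is a sphere with two handles attached. It has $4d$ vertices and $\beta_1=2$. The assumption $d\geq4$ is also needed, as $\mathbb{RP}^2$ has a balanced $9$-vertex triangulation \cite{Ga,V}.
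\end{remark}

\section{The Case of Bundles over $\Sp^2$}

Here we prove Theorem \ref{thm: S2}. As in \cite{KN2,WZ}, our manifolds bound a union of two balls. The first lemma identifies them, and it will be used again in Section 5.

\begin{lemma}\label{lem: recognize}
Let $k\in\{2,3,5\}$ and $d\geq\max\{6,2k+1\}$. Let $A,B$ be $(d-1)$-spheres whose union is balanced and has at most three vertices of some color. Suppose that $A\cap B$ is a $(d-1)$-manifold with boundary that is homotopy equivalent to $\Sp^{k-1}$. Let $W=a*A\cup b*B$, where $a,b$ are new vertices. Then $A+B$ triangulates a linear $\Sp^{d-k-1}$-bundle over $\Sp^k$. This bundle is the product, unless $k=2$ and $w_2(W)\neq0$, in which case it is the twisted bundle.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: glue}, $W$ is a $d$-manifold homotopy equivalent to $\Sp^k$, and $\partial W=A+B$. Lefschetz duality shows that $\partial W$ is connected and has $\beta_1=0$. So $\partial W$ is simply connected: either it is a suspension, or Lemma \ref{lem: three}(1) applies.

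Since $PL/O$ is $6$-connected, $W$ can be smoothed \cite{HM}. As $d\geq2k+1$, a homotopy equivalence $\Sp^k\to W$ is homotopic to a smooth embedding into the interior. Removing an open tubular neighborhood leaves a simply connected $h$-cobordism of dimension $d\geq6$, which is a product. So $W$ is a linear disc bundle over $\Sp^k$. Such bundles are classified by $\pi_{k-1}(SO(d-k))$. This group vanishes for $k=3,5$. For $k=2$ it has order two and is detected by $w_2$.
\end{proof}

Call a cyclic word $\omega$ of even length $|\omega|$ in the letters $[d]$ \emph{admissible} if:
\begin{itemize}
\item all occurrences of a letter are at positions of the same parity, called the parity of that letter;
\item any two letters $i,j$ interlace, that is, $ijij$ is a cyclic subsequence of $\omega$;
\item the letter $d$ occurs exactly twice.
\end{itemize}
We number the positions so that the letter $d$ is even. Write $\omega$ around a circle. The occurrences of $i$ cut the circle into arcs, which we take as vertices of color $i$. Each gap between consecutive positions lies in one arc of each color, and so defines a facet. Let $D$ be the complex generated by these $|\omega|$ facets. Take one new vertex $\gamma_i$ of each color $i$, and put
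\[A=\sum_{F\text{ a facet of }D}\Diamond(F,\{\gamma_1,\dots,\gamma_d\}).\]
The restriction of $A$ to $V(D)$ is $D$.

\begin{lemma}\label{lem: word}
If $\omega$ is admissible and $d\geq4$, then $D$ is a $(d-1)$-manifold with boundary that is homotopy equivalent to $\Sp^1$, and $A$ is a sphere.
\end{lemma}

\begin{proof}
By interlacing, the complements of two arcs of different colors always overlap. Hence the gaps whose facets contain a given nonempty face form an interval.

Let $u,u'$ be the arcs of color $d$. Starting from one occurrence of $d$, list the facets of $\lk_Du$ in order as $G_0,\dots,G_p$. Then $p$ is odd and $G_0\cap G_p=\emptyset$. Step $t$, from $G_{t-1}$ to $G_t$, replaces a vertex whose color has the parity of $t$ by a vertex not used before. The facets of $\lk_Du'$ form a second such sequence from $G_0$ to $G_p$. Both links are therefore balls, and by the interval property they meet in $\overline{G_0}\cup\overline{G_p}$. Lemma \ref{lem: glue} gives the statement about $D$.

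Say that a non-void subcomplex $R$ of a cross-polytope boundary \emph{points to} a facet $F^*$ if $\rho\in R$ implies $\rho^*\in R$. Here $\rho^*$ is $\rho$ completed by the vertices of $F^*$ in the missing colors. Ordering the facets of such an $R$ by their distance from $F^*$ gives a shelling, so $R$ is a full-dimensional ball or the whole sphere. The property is preserved by intersection, and by deleting a vertex outside $F^*$.

Let $\Gamma=\{\gamma_1,\dots,\gamma_{d-1}\}$, and put
\[P_i=\sum_{t=i}^p\Diamond(G_t,\Gamma),\qquad R_i=P_i\cap\Diamond(G_i,\Gamma).\]
We claim that $R_i$ points to the facet that agrees with $G_i$ in the colors of the parity of $i+1$, and with $\Gamma$ in the other colors.

The argument does not use the parity of $p$, so we may assume that $i=0$. Let $\rho\in R_0$. Choose a facet of $P_0$ containing $\rho$, and let $\tau$ be its part outside $\Gamma$. Then $\tau$ lies in exactly $G_{t_0},\dots,G_{t_1-1}$, where $t_1-t_0$ is odd. Let $e$ be the odd one of $t_0,t_1$, and let $\sigma=\rho^*\cap G_0$. Either $e=p+1$, or step $e$ changes an odd color that occurs in $\tau$, and hence in $\sigma$. So $\sigma$ lies in exactly $G_0,\dots,G_{e'-1}$ for some $e'\leq e$.

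If $e'<e$, then step $e'$ removes a vertex of $\sigma$. This vertex is not in $\rho$, because $\rho\cap G_0\subseteq G_{t_1-1}$. So its color is odd. In either case $e'$ is odd, which means that $\rho^*\in P_0$. This proves the claim.

Now $P_i=\Diamond(G_i,\Gamma)+P_{i+1}$. The two summands meet in $R_{i+1}\backslash v$, where $v$ is the vertex introduced at step $i+1$. By the claim this is a $(d-2)$-ball. By descending induction, $P=P_0$ is a sphere. So is the complex $P'$ defined in the same way from $u'$.

We have $P\cap P'=R\cup\tilde R$, where
\[R=P\cap P'\cap\Diamond(G_0,\Gamma),\qquad \tilde R=P\cap P'\cap\Diamond(G_p,\Gamma).\]
By the claim, $R$ points to the facet that agrees with $G_0$ in the odd colors and with $\Gamma$ in the even ones. Split $\Gamma$ into $\Gamma_{\rm odd}$ and $\Gamma_{\rm even}$ by the parity of the letters, and let $\rho\subseteq\Gamma$. If $\rho\supseteq\Gamma_{\rm odd}$, then $\rho^*=\Gamma$, which is not in $P$ because $p+1$ is even. Otherwise, in both sequences the nonempty set $\rho^*\cap G_0$ first loses a vertex at an odd step, so $\rho^*\in R$.

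The same reasoning applies to $\tilde R$, with the sequences reversed. Hence $R$ and $\tilde R$ are $(d-2)$-balls in $P$ that meet in $\partial\Gamma_{\rm odd}*\overline{\Gamma_{\rm even}}$. By Lemma \ref{lem: glue}, $P\cap P'$ is a $(d-2)$-ball or sphere. Finally, $A$ is the sum of the spheres $\partial\{u,\gamma_d\}*P$ and $\partial\{u',\gamma_d\}*P'$, which meet in the ball $\gamma_d*(P\cap P')$.
\end{proof}

To tell the two bundles apart we use a balanced form of a known formula for Stiefel--Whitney classes (cf.\ \cite{GT}). The dual cell of an interior face of codimension two is a polygon, with as many sides as the link of that face. For a mod 2 chain $c$ of such cells, let $q(c)\in\Z_2$ count the cells whose number of sides is divisible by four.

\begin{lemma}\label{lem: w2}
Let $W$ be a balanced manifold, possibly with boundary. If $c$ is a cycle of interior dual $2$-cells, then $w_2(W)[c]=q(c)$.
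\end{lemma}

\begin{proof}
The Poincar\'e dual of $w_2$ is the sum of all codimension-two simplices of the barycentric subdivision \cite{HT,Ta}. (If $W$ has a boundary, apply this to its double.) Push this chain forward by the simplicial map that sends the barycenter of a face to its vertex of largest color.

Let $W$ have $n$ colors. Let $\tau$ be an interior face that misses exactly the colors $i<j$, and let its link have $2\ell$ edges. A flag that maps onto $\tau$ is determined by a face of this link, together with the step at which each vertex of that face enters the flag. There are $n-i-1$ possible steps for color $i$, and $n-j$ for color $j$. So the coefficient of $\tau$ is
\[1+\ell(n-i-1)+\ell(n-j)+2\ell(n-i-1)(n-j)\equiv(1+\ell)+\ell(i+j)\pmod 2.\]
The dual cell of $\tau$ has $\ell$ edges of color $i$ and $\ell$ edges of color $j$. So the term $\ell(i+j)$ is the coboundary of the cochain that assigns to each dual edge its color. It vanishes on $c$.
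\end{proof}

\begin{theorem}\label{thm: S2}
Let $d\geq6$.
\begin{enumerate}
\item If $d\equiv2\pmod4$, the minimum number of vertices in a balanced triangulation of $\Sp^2\times\Sp^{d-3}$ is $3d$. If $d\equiv0\pmod4$, the same holds for the twisted $\Sp^{d-3}$-bundle over $\Sp^2$.
\item Both bundles have balanced triangulations with at most $3d+4$ vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\omega$ be admissible. Suppose that $[d]$ is partitioned into blocks of two kinds: single letters that occur twice, and pairs of letters that occur three times each, alternately. For each block $S$, the complex $D_S$ is a $0$-sphere or a hexagon. Let $B$ be the join of these complexes. Then $B$ is a sphere with $D\subseteq B$ and $V(B)=V(D)$, so $A\cap B=D$. By Lemmas \ref{lem: recognize} and \ref{lem: word}, $A+B$ triangulates a sphere bundle over $\Sp^2$ with at most $|\omega|+d$ vertices.

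The facets of $D$ form a cycle $Z$ in the dual graphs of both $A$ and $B$. For any $1$-cycle $Y$ in the dual graph of $A$, put $q_A(Y)=q(c)$, where $c$ is a dual $2$-chain with boundary $Y$. By Lemma \ref{lem: w2} for the sphere $A$, the function $q_A$ is well defined and linear. Define $q_B$ likewise.

Give $a$ and $b$ the color $d+1$, so that $W=a*A\cup b*B$ is balanced. The $|\omega|$ interior ridges of $D$ are dual in $W$ to squares, which form an annulus joining the two copies of $Z$. Filling in $Z$ on both sides gives a $2$-cycle, which generates $H_2(W;\Z_2)$ by Mayer--Vietoris. As $|\omega|$ is even, $w_2(W)$ takes the value $q_A(Z)+q_B(Z)$ on this generator.

To find $q_B(Z)$, order the blocks and sort $\omega$ by blocks. Swapping adjacent letters from different blocks moves the closed walk $Z$ across one square. The sorted walk consists of retraced edges and boundaries of hexagons. So $q_B(Z)$ is the number of swaps, modulo two.

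For part 1, take $\omega=12\cdots d\,12\cdots d$ with singleton blocks. This word is admissible for even $d$, and $q_B(Z)=\binom d2$. Let $\iota$ be the automorphism of $A$ that exchanges the two arcs of each color and fixes each $\gamma_i$. The arcs of colors 1 and 2 intersect in $1,d-1,1,d-1$ gaps, all odd numbers. So the link of $\{\gamma_3,\dots,\gamma_d\}$ in $A$ is a $4$-cycle, on which $\iota$ acts antipodally. Let $Z'$ be the boundary of its dual square.

We can write $Z=\pi+\iota\pi$ and $Z'=\pi'+\iota\pi'$, where $\pi$ is a path from a facet $F$ to $\iota F$, and $\pi'$ is a path from a facet $F'$ to $\iota F'$. Let $\eta$ be a path from $F$ to $F'$. Then $Y=\pi+\pi'+\eta+\iota\eta$ is a cycle, and $Z+Z'=Y+\iota Y$. Since $q_A$ is invariant under $\iota$, we get $q_A(Z)=q_A(Z')=1$. Thus the bundle is trivial exactly when $\binom d2$ is odd, that is, when $d\equiv2\pmod 4$. The matching lower bound $3d$ was recalled in Section 2.

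For part 2, take
\[\omega=\mathbf u\,123412\,\mathbf u\,341234\quad(d\text{ even}),\qquad
\omega=\mathbf u\,1\,\mathbf w\,234\,\mathbf v\,1\,\mathbf u\,234\,\mathbf w\,1\,\mathbf v\,234\quad(d\text{ odd}).\]
In the first word $\mathbf u=56\cdots d$. In the second, $\mathbf{uvw}=56\cdots d$, and each of $\mathbf u,\mathbf v,\mathbf w$ has odd length. Both words are admissible and have length $2d+4$. In both, the letters $1,2,3,4$ form the subword $(1234)^3$.

Use the singleton blocks $5,\dots,d$, followed either by $\{1,2\},\{3,4\}$ or by $\{1,3\},\{2,4\}$. The sphere $A$ and the swaps that involve singletons are the same for both choices. The subword $(1234)^3$ needs 12 swaps for the first choice and 15 for the second. So the two choices give different bundles.
\end{proof}

\begin{remark}
Gaifullin \cite{Ga} left open whether his balanced $15$-vertex $\mathbb{CP}^2$, which has 108 facets, is unique. It is not. For $\omega=12341234$, the $3$-spheres $A$ and $B$ have 40 and 16 facets. The manifold $A+B=\partial W$ has 40 facets, and it is connected and orientable. By Theorem \ref{thm: circle}(1) it is simply connected, hence a $3$-sphere. By Lemma \ref{lem: glue}, all vertex links of $s_0A+s_1B$ are then spheres. Deleting the vertex $2\in V_1$ from this $4$-manifold leaves $W\simeq\Sp^2$. By Freedman's classification it is homeomorphic to $\mathbb{CP}^2$. It has 15 vertices and 96 facets.
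\end{remark}

\section{The Case of Bundles over $\Sp^3$ and $\Sp^5$}

Our last goal is Theorem \ref{thm: odd}. The construction replaces the three cross-polytopes of $BM_d$ by three larger spheres.

A \emph{string} is a pair $w=(x,r)$, with \emph{initial letter} $x\in\Z_3$ and \emph{length} $r\in\{1,2,3\}$. Put $w'=(x+1,r-1)$. For even $n\geq0$ define
\[H_n(x,r)=\sum_{0\leq j_1\leq\dots\leq j_n\leq r-1}s_{x+j_1}s_{x+j_2}\cdots s_{x+j_n}.\]
In particular $H_0(x,r)=\{\emptyset\}$. Let $H_n(x,0)$ be void. If $\sigma\in\Z_3^n$ has first entry $x$, then the terms with $j_1=0$ do not contain it. So for such $\sigma$ and $w=(x,r)$,
\begin{equation}\label{eq: first}
\sigma\in H_n(w)\iff\sigma\in H_n(w').
\end{equation}
Grouping the terms by the value of $j_2$ and using $s_0+s_1+s_2=0$ gives
\begin{equation}\label{eq: rec}
H_{n+2}(w)=s_xs_xH_n(w)+s_{x+2}s_{x+1}H_n(w').
\end{equation}

The graph $K_{3,3}$ on the first two colors consists of three \emph{diagonals} $c_x=(x+1,x+2)$ and a hexagon, whose edges are $(x,x)$ and $(x+1,x)$. Denote an edge of the hexagon by $e_J$, where $J$ is the set of its labels. In cyclic order, $J$ runs through
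\[0,\quad 01,\quad 1,\quad 12,\quad 2,\quad 02.\]
Let $h_x$ be the path formed by the three edges $e_J$ with $x\notin J$, and let $h'_x$ be the opposite path. Both paths join the ends of $c_x$. With $c_x$ they form the squares $s_xs_x$ and $s_{x+2}s_{x+1}$, respectively. So \eqref{eq: rec} says that
\begin{equation}\label{eq: rec2}
H_{n+2}(w)=h_x*H_n(w)\ \cup\ h'_x*H_n(w')\ \cup\ \overline{c_x}*\big(H_n(w)+H_n(w')\big).
\end{equation}

\begin{lemma}\label{lem: nested}
Let $\sigma\in\Z_3^n$ and $x\in\Z_3$. Among the strings $w$ with initial letter $x$, consider the sets $\{w:\sigma\in H_n(w)\}$ and $\{w:\sigma\in H_n(w')\}$. One of them contains the other.
\end{lemma}

\begin{proof}
By symmetry let $x=0$. For $0\leq i\leq3$ put
\[X_i(\sigma)=\{j: i\leq j\leq2,\ \sigma\in H_n(i,j-i+1)\}.\]
The two sets in the statement correspond to $X_0(\sigma)$ and $X_1(\sigma)$. We show by induction on $n$ that the four sets $X_i(\sigma)$ form a chain. This is clear for $n=0$. Otherwise write $\sigma=e\cup\sigma'$, where $e$ has the first two colors, and use \eqref{eq: rec2}. If $e$ is a diagonal, then at most one $X_i(\sigma)$ is nonempty. If $e=e_J$, then each $X_i(\sigma)$ equals $X_i(\sigma')$ or $X_{i+1}(\sigma')$.
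\end{proof}

For a nonempty set $\F$ of strings, let $I_n(\F)=\bigcap_{w\in\F}H_n(w)$, and let $\mu=\mu(\F)$ be the least length in $\F$. Call $\F$ \emph{critical} if it contains all three strings of length $\mu$. If $\F$ is critical and $\mu=1$, then $I_n(\F)=\{\emptyset\}$, because $H_n(x,1)=s_x^n$.

\begin{lemma}\label{lem: intersections}
Let $n\geq0$ be even.
\begin{enumerate}
\item For each string $w$, the complex $H_n(w)$ is an $(n-1)$-sphere.
\item If $\F$ is not critical, then $I_n(\F)$ is an $(n-1)$-ball or an $(n-1)$-sphere.
\item If $\F$ is critical and $\mu\geq2$, then $I_n(\F)$ is an $(n-1)$-manifold, possibly with boundary. For $n\geq2\mu-2$ it is homotopy equivalent to $\Sp^{2\mu-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=0$ all these complexes are $\{\emptyset\}$. We pass from $n$ to $n+2$. Part 1 is clear if $w$ has length one. Otherwise the two spheres in \eqref{eq: rec} meet in the ball $\overline{c_x}*I_n(\{w,w'\})$, and Lemma \ref{lem: glue} applies.

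Now let $\F$ be as in part 2 or 3, with $|\F|\geq2$. Reversing the order of the colors and negating all labels takes $H_{n+2}(x,r)$ to $H_{n+2}(1-x-r,r)$. This preserves lengths. Since $r\leq3$, it sends distinct strings with the same initial letter to strings with different initial letters. So we may assume that at least two initial letters occur in $\F$.

For $J\subseteq\Z_3$, obtain $\F_J$ from $\F$ by replacing $w$ with $w'$ whenever the initial letter of $w$ is in $J$. Put $I_J=I_n(\F_J)$. This is void exactly when $(x,1)\in\F$ for some $x\in J$, so at least one of $I_0,I_1,I_2$ is not void.

\smallskip\noindent\emph{Step 1. We have}
\begin{equation}\label{eq: hexagon}
I_{n+2}(\F)=\bigcup_{\emptyset\neq J\subsetneq\Z_3}\overline{e_J}*I_J.
\end{equation}
The inclusion $\supseteq$ follows from \eqref{eq: rec2}. Conversely, let $\tau\cup\sigma$ be a nonempty face of $I_{n+2}(\F)$, where $\tau$ is its part in the first two colors. Since two initial letters occur, $\tau$ is not a diagonal. So for each $w\in\F$ with initial letter $x$,
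\[\big(\tau\in h_x\text{ and }\sigma\in H_n(w)\big)\quad\text{or}\quad\big(\tau\in h'_x\text{ and }\sigma\in H_n(w')\big).\]
If $\sigma\neq\emptyset$, then by induction the intersection of all the spheres $H_n(\cdot)$ that contain $\sigma$ is pure of dimension $n-1$. So we may assume that $\sigma$ is empty or has $n$ vertices.

For each $x$, one of the two alternatives holds for all $w\in\F$ with initial letter $x$ at once. This is clear if $\tau$ lies in only one of $h_x,h'_x$, or if $\sigma=\emptyset$. Otherwise it follows from Lemma \ref{lem: nested}. Hence there is a set $J\subseteq\Z_3$ with
\[\sigma\in I_J\qquad\text{and}\qquad\tau\in\bigcap_{x\in J}h'_x\cap\bigcap_{x\notin J}h_x.\]
If $J$ is nonempty and proper, this intersection of paths is $\overline{e_J}$, and we are done. Otherwise it is $\{\emptyset\}$, so $\tau=\emptyset$ and $\sigma\in\Z_3^n$. Add the first entry of $\sigma$ to $J$, or remove it from $J$. This makes $J$ nonempty and proper, and $\sigma\in I_J$ still holds by \eqref{eq: first}.

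\smallskip\noindent\emph{Step 2. Let $\emptyset\neq J\subseteq J'\subsetneq\Z_3$, with $I_{J'}$ not void. Then $I_J\cap I_{J'}$ is an $(n-1)$-ball or sphere.}

It suffices to show that $\F_J\cup\F_{J'}$ is not critical. Let $Z$ be the set of initial letters of the shortest strings of $\F$. If $J'$ meets $Z$, then the shortest strings of $\F_J\cup\F_{J'}$ have length $\mu-1$, and there are at most $|J'|\leq2$ of them. Otherwise the least length is still $\mu$, and $Z\neq\Z_3$. Choose $x\in Z$ with $x+1\notin Z$. Since $x\notin J'$, the string $(x+1,\mu)$ is not in $\F_J\cup\F_{J'}$.

\smallskip\noindent\emph{Step 3. Gluing around the hexagon.}
The definition of $\F_J$ gives
\begin{equation}\label{eq: between}
I_J\cap I_{J'}\subseteq I_K\qquad\text{whenever}\quad J\cap J'\subseteq K\subseteq J\cup J'.
\end{equation}
Let $U$ be the union of the terms $J=1,12,2$ in \eqref{eq: hexagon}, and let $U'$ be the union of the terms $J=01,0,02$. By Step 2, every non-void term is an $(n+1)$-ball, and consecutive non-void terms meet in an $n$-ball. By \eqref{eq: between}, in each of the two lists the first and third terms meet only inside the second. All terms lie in one sphere $H_{n+2}(w)$. So by Lemma \ref{lem: glue}, each of $U,U'$ is a ball or is void.

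If $\mu=1$, rotate the labels so that $(0,1)\in\F$. Then $U'$ is void, and $I_{n+2}(\F)=U$ is a ball.

If $\mu\geq2$, no term is void. Let $v=e_1\cap e_{01}$ and $v'=e_2\cap e_{02}$. By \eqref{eq: between},
\[U\cap U'=v*(I_1\cap I_{01})\ \cup\ v'*(I_2\cap I_{02}).\]
These two cones are $n$-balls by Step 2. They meet in $I_n(\mathcal G)$, where $\mathcal G=\F\cup\F_{\Z_3}$. We have $\mu(\mathcal G)=\mu-1$, and $\mathcal G$ is critical exactly when $\F$ is. Apply Lemma \ref{lem: glue} first to the two cones, and then to $U$ and $U'$. It shows that $I_{n+2}(\F)$ is a manifold homotopy equivalent to the double suspension of $I_n(\mathcal G)$, and that it is a ball or a sphere when $\mathcal G$ is not critical. Parts 2 and 3 follow.
\end{proof}

\begin{theorem}\label{thm: odd}
Let $k$ and $d-k-1$ be odd positive integers, at least one of which is at most $5$. Then the minimum number of vertices in a balanced triangulation of $\Sp^k\times\Sp^{d-k-1}$ is $3d$.
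\end{theorem}

\begin{proof}
We may assume that $k\leq d-k-1$. Note that $d$ is odd, so the case $k=1$ is settled by $BM_d$. Let $k=2r-1$ with $r\in\{2,3\}$, and put
\[A_x=H_{d-1}(x,r),\qquad A=s_0A_0+s_1A_1,\qquad B=s_2A_2.\]
By Lemma \ref{lem: intersections}, the $A_x$ are $(d-2)$-spheres, and any two of them meet in a $(d-2)$-ball or sphere. Also, $A_0\cap A_1\cap A_2$ is a $(d-2)$-manifold homotopy equivalent to $\Sp^{k-2}$.

The spheres $s_0A_0$ and $s_1A_1$ meet in the cone over $A_0\cap A_1$, so $A$ is a sphere. So is the suspension $B$. The intersection
\[A\cap B=1*(A_0\cap A_2)\ \cup\ 0*(A_1\cap A_2)\]
consists of two balls that meet in $A_0\cap A_1\cap A_2$. It is therefore a $(d-1)$-manifold homotopy equivalent to $\Sp^{k-1}$. By Lemma \ref{lem: recognize}, the balanced complex
\[A+B=s_0A_0+s_1A_1+s_2A_2\]
triangulates $\Sp^k\times\Sp^{d-k-1}$. It has at most three vertices of each color, which matches the lower bound.
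\end{proof}

\begin{remark}\label{rem: open}
We do not know whether every product of two odd-dimensional spheres has a balanced $3d$-vertex triangulation. Our proof needs $r\leq3$, and the first case that it does not cover is $\Sp^7\times\Sp^7$. We have also not determined the minimum for $k=3,5$ when $d$ is even. For the bundles over $\Sp^2$ with $d\geq6$ that are not covered by Theorem \ref{thm: S2}(1), we have shown only that the minimum lies between $3d$ and $3d+4$.
\end{remark}

\end{document}
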